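\documentclass[12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{times}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\Mat}{\operatorname{M}}
\newcommand{\Un}{\operatorname{U}}
\newcommand{\tr}{\operatorname{tr}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\title[Maximally entangled states in subspaces]{Existence of maximally
entangled states in subspaces\\ and the size of unextendible bases}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
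An orthonormal family of maximally entangled states in
$\CC^a\otimes\CC^b$, $a\leqslant b$, is unextendible if it is
incomplete but no further maximally entangled state is orthogonal to
it. How small can such a family be? For product states the analogous
minimum is about $a+b$. We prove that for maximally entangled states
it is at least $c\,ab$, where $c>0$ is an absolute constant. This
determines the order of the minimum in all dimensions in which such
families exist. The bound follows from a general existence theorem: a
subspace is orthogonal to some maximally entangled state whenever both
partial traces of its projector have norm at most $cb$. We also show
that every subspace of codimension less than $b$ contains a maximally
entangled state, and that this threshold is exact. In particular, any
$d-1$ complex $d\times d$ matrices are orthogonal to a common unitary.
\end{abstract}

\maketitle

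\section{Introduction}

Consider a quantum system with Hilbert space $\CC^a\otimes\CC^b$, where
$a\leqslant b$. A unit vector is \emph{maximally entangled} if its
reduced density operator on $\CC^a$ is $I/a$. Orthonormal bases of such
vectors exist for all $a$ and $b$. For $a=b$ they are the same as
unitary error bases, and they parametrize the tight schemes for
teleportation and dense coding~\cite{werner}. However, an attempt to
build such a basis one vector at a time can get stuck, as S.~Bravyi and
J.~A.~Smolin discovered~\cite{bs}.

\begin{definition}
An \emph{unextendible maximally entangled basis} (UMEB) is a family of
fewer than $ab$ orthonormal maximally entangled states in
$\CC^a\otimes\CC^b$ whose orthogonal complement contains no maximally
entangled state.
\end{definition}

This notion is modelled on that of an unextendible product
basis~\cite{upb}. Unextendible product bases can be very small: for
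$3\leqslant a\leqslant b$ their least size is $a+b$ if $a$ and $b$ are
both even, and $a+b-1$ otherwise; see N.~Alon and
L.~Lov\'asz~\cite{al} and J.~Chen and N.~Johnston~\cite{cj}. The
subject of this paper is the corresponding minimum size problem for
UMEBs. It turns out that a UMEB always fills a fixed proportion of the
whole space.

\subsection*{Relation to spaces of matrices:}

Identify $\CC^a\otimes\CC^b$ with the space $\Mat_{a,b}$ of complex
$a\times b$ matrices, with inner product $\tr(A^*B)$. The maximally
entangled states are then the matrices $U/\sqrt a$ with $UU^*=I$. For
$a=b$ we are therefore asking which linear spaces of matrices contain a
unitary.

Let $\cA\subset\Mat_{a,b}$ be a complex subspace with orthonormal basis
$A_1,\dots,A_k$. We attach to it the two \emph{marginals}
\[
\rho_1(\cA)=\sum_{i=1}^k A_iA_i^*,\qquad
\rho_2(\cA)=\sum_{i=1}^k A_i^*A_i ,
\]
and the larger of their operator norms,
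\[
\lambda(\cA)=\max\bigl(\|\rho_1(\cA)\|,\ \|\rho_2(\cA)\|\bigr).
\]
Up to a transpose, the marginals are the partial traces of the
orthogonal projector onto $\cA$. In particular, they do not depend on
the basis.

Here is the main result.

\begin{theorem}\label{thm.main}
There is an absolute constant $c>0$ with the following property. For
all $a\leqslant b$ and $k\leqslant c\,ab$, any $k$ orthonormal
maximally entangled states in $\CC^a\otimes\CC^b$ are orthogonal to a
further maximally entangled state. Thus every UMEB has more than
$c\,ab$ members.
\end{theorem}

A UMEB has fewer than $ab$ members by definition, so its least size has
order exactly $ab$ whenever one exists. We do not determine the best
value of $c$.

We deduce Theorem~\ref{thm.main} from part (b) of the following
statement about arbitrary subspaces.

\begin{theorem}\label{thm.subspace}
There is an absolute constant $c>0$ with the following property. Let
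$a\leqslant b$ and let $\cA\subset\Mat_{a,b}$ be a complex subspace.
Then $\cA^\perp$ contains a maximally entangled state in each of the
following cases.

\smallskip
(a) $\dim\cA<b$.

\smallskip
(b) $\lambda(\cA)\leqslant cb$.
\end{theorem}

Note that $\lambda(\cA)\leqslant b$ holds for every subspace. Condition
(b) asks only for a constant factor improvement on this trivial bound.

Earlier work on UMEBs has concentrated on constructions. Bravyi and
Smolin~\cite{bs} showed that there are none for $a=b=2$, and found one
with $6$ members for $a=b=3$ and one with $12$ members for $a=b=4$.
Infinite families were constructed by B.~Chen and S.-M.~Fei~\cite{cf}
for $a<b$ and by Y.-L.~Wang, M.-S.~Li and S.-M.~Fei~\cite{wlf} for
$a=b$, among others. We know of no earlier lower bound for $a=b=d$ that
grows faster than linearly in $d$.

Part (a) sharpens a classical fact. By theorems of
J.~Dieudonn\'e~\cite{dieudonne} and H.~Flanders~\cite{flanders}, a
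subspace of $\Mat_{a,b}$ of codimension less than $b$ contains a matrix
of rank $a$. Part (a) says that the same hypothesis gives a matrix with
orthonormal rows. To our recollection the square case was raised as a
question by M.~Weiner, although we cannot give a precise reference. A
different existence problem for maximally entangled states has recently
been treated by symplectic methods in~\cite{sbz}.

\begin{example}\label{ex.row}
Let $\cA$ be the space of matrices supported on the first row. Every
matrix in $\cA^\perp$ has a zero row, so $\cA^\perp$ contains no
maximally entangled state. Since $\dim\cA=b$, the bound in (a) is exact
for all $a\leqslant b$. Here $\rho_2(\cA)=I$ and $\|\rho_1(\cA)\|=b$.
For $a=b$, this example and its transpose show that in (b) it is not
enough to bound one of the two marginals.
\qed
\end{example}

Section~\ref{sec.background} explains the method and states the
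probabilistic results that we quote. Section~\ref{sec.prelim} contains
the matrix estimates. Theorem~\ref{thm.subspace}(a) is proved in
Section~\ref{sec.a}, and Theorem~\ref{thm.subspace}(b) in
Section~\ref{sec.b}. Theorem~\ref{thm.main} is deduced in
Section~\ref{sec.main}, and Section~\ref{sec.examples} gives some
consequences.

\section{Background}\label{sec.background}

\subsection*{Linear equations on the unitary group}

In the square case we must solve the equations $\tr(A^*U)=0$,
$A\in\cA$, with $U\in\Un(d)$. For part (a) we minimize the distance
from $U$ to $\cA^\perp$ and count directions of descent. This kind of
second order argument is familiar from low rank semidefinite
programming~\cite{bm}. The count in general supplies only about $2d$
directions, so it cannot handle $cd^2$ equations.

For part (b) we find an approximate solution at random and correct it
by an iteration of Newton--Graves type~\cite{graves}. The corrections
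must be small in operator norm, since otherwise the linearized problem
may degenerate along the way. By duality, this calls for a lower bound
in the trace norm which is uniform over $\cA$. We obtain it by halving
the matrices in $\cA$ three times at random. Random halving is the
method used by M.~Talagrand~\cite{talagrand-l1} for subspaces of $L_1$.
Here the Lipschitz property of the matrix absolute value takes the
place of the contraction principle.

\subsection*{Gaussian width}

Let $T$ be a nonempty compact subset of a finite-dimensional real
Euclidean space, and let $g$ be a standard Gaussian vector in that
space. The \emph{Gaussian width} of $T$ is
\[
w(T)=\EE\sup_{x\in T}\langle g,x\rangle .
\]
It does not change if the ambient space is enlarged. We use four known
results. In each of them $C$ denotes an absolute constant.

\smallskip
(P1) If $\varphi$ is an $L$-Lipschitz map between Euclidean spaces,
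then $w(\varphi(T))\leqslant L\,w(T)$. This is a case of the
Sudakov--Fernique inequality \cite[Theorem 7.2.11]{vershynin}.

\smallskip
(P2) Let $(X_x)_{x\in T}$ be a centered random process such that
\[
\mathbb P\bigl(|X_x-X_y|\geqslant t\bigr)\leqslant
2\exp\bigl(-t^2/(L^2|x-y|^2)\bigr)
\]
for all $x\neq y$ and $t>0$. Then
$\EE\sup_{x\in T}X_x\leqslant CL\,w(T)$. This is Talagrand's comparison
inequality \cite[Corollary 8.6.3]{vershynin}.

\smallskip
(P3) Let $W$ be Haar distributed on $\Un(n)$, and let
$f\colon\Un(n)\to\mathbb R$ be $L$-Lipschitz for the Hilbert--Schmidt
distance. Then
\[
\mathbb P\bigl(|f(W)-\EE f(W)|\geqslant t\bigr)\leqslant
2\exp\bigl(-nt^2/(CL^2)\bigr);
\]
see \cite[Corollary 17]{meckes}.

\smallskip
(P4) Let $H_1,\dots,H_m$ be Hermitian $n\times n$ matrices,
$n\geqslant2$, and let $g_1,\dots,g_m$ be independent standard real
Gaussian variables. Set
\[
\sigma^2=\Bigl\|\sum_jH_j^2\Bigr\|,\qquad
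v^2=\sup_{\tr(M^*M)\leqslant1}\ \sum_j|\tr(H_jM)|^2 .
\]
Then
\[
\EE\Bigl\|\sum_jg_jH_j\Bigr\|\leqslant
2\sigma+C\,v^{1/2}\sigma^{1/2}(\log n)^{3/4}.
\]
This is the inequality of A.~S.~Bandeira, M.~T.~Boedihardjo and
R.~van~Handel \cite[Theorem 1.2]{bbvh}, combined with the bound
$2\sigma$ for the norm of the associated free model. The absence of a
logarithm in the leading term is what makes $c$ independent of the
dimension.

\section{Matrix-analytic preliminaries}\label{sec.prelim}

\subsection*{Notational conventions}

We write $\Mat_d$ for $\Mat_{d,d}$. The operator, trace and
Hilbert--Schmidt norms are $\|X\|$, $\|X\|_1$ and $\|X\|_2$. For a
possibly rectangular matrix $X$ we set $|X|=(X^*X)^{1/2}$, so that
$\|X\|_1=\tr|X|$. For square $X$ we set $\Im X=(X-X^*)/2i$. Projections
are always orthogonal. When a space of matrices is regarded as a real
Euclidean space, its inner product is
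$\langle X,Y\rangle=\Re\tr(X^*Y)$.

\subsection*{Reduction to square matrices}

It suffices to prove Theorem~\ref{thm.subspace} for $a=b=d$. Indeed,
appending $b-a$ zero rows embeds $\cA$ in $\Mat_b$ without changing
$\dim\cA$ or $\lambda(\cA)$. If a unitary $b\times b$ matrix is
orthogonal to the image, then its first $a$ rows form a matrix
$U\in\cA^\perp$ with $UU^*=I$.

\subsection*{The absolute value}

Part (a) of the next lemma is due to H.~Araki and
S.~Yamagami~\cite{ay}. We include the short proof.

\begin{lemma}\label{lem.abs}
Let $X$ and $Y$ be $m\times n$ matrices.

\smallskip
(a) $\bigl\||X|-|Y|\bigr\|_2\leqslant\sqrt2\,\|X-Y\|_2$.

\smallskip
(b) If $P\in\Mat_n$ is a projection, then
$\|XP\|_1\geqslant\tr(|X|P)$.

\smallskip
(c) If $H=\left(\begin{smallmatrix}H_{11}&H_{12}\\
H_{12}^*&H_{22}\end{smallmatrix}\right)$ is Hermitian, then
$\|H\|_1\geqslant2\|H_{12}\|_1$.
\end{lemma}

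\begin{proof}
(a) Let $S$ and $S'$ be Hermitian, with orthonormal eigenbases $(e_i)$
and $(e_j')$ and eigenvalues $s_i$ and $s_j'$. For any real function
$f$,
\[
\|f(S)-f(S')\|_2^2=\sum_{i,j}\bigl(f(s_i)-f(s_j')\bigr)^2\,|e_i^*e_j'|^2 .
\]
Hence $\bigl\||S|-|S'|\bigr\|_2\leqslant\|S-S'\|_2$. Apply this to
$S=\left(\begin{smallmatrix}0&X\\X^*&0\end{smallmatrix}\right)$ and
$S'=\left(\begin{smallmatrix}0&Y\\Y^*&0\end{smallmatrix}\right)$, and
note that $|S|=|X^*|\oplus|X|$.

\smallskip
(b) The matrices $XP$ and $|X|P$ have the same absolute value. Thus
$\|XP\|_1=\bigl\||X|P\bigr\|_1\geqslant\tr(|X|P)$.

\smallskip
(c) Let $D=I\oplus(-I)$. The matrix $(H-DHD)/2$ has trace norm
$2\|H_{12}\|_1$, and this is at most $\|H\|_1$ by the triangle
inequality.
\end{proof}

\subsection*{The trace norm ball of a subspace}

For a complex subspace $\cA\subset\Mat_d$, set
\[
T_\cA=\{A\in\cA:\ \|A\|_1\leqslant1\}.
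\]
The marginals of $\cA$ control the width of this set.

\begin{lemma}\label{lem.width}
There is an absolute constant $C_1$ such that
\[
w(T_\cA)\leqslant C_1\bigl(\lambda(\cA)^{1/2}+(\log 2d)^{3/2}\bigr).
\]
\end{lemma}

\begin{proof}
Let $A_1,\dots,A_k$ be a complex orthonormal basis of $\cA$. List the
matrices $A_1,iA_1,\dots,A_k,iA_k$ as $B_1,\dots,B_{2k}$. They form a
real orthonormal basis of $\cA$. Put
$H_j=\left(\begin{smallmatrix}0&B_j\\B_j^*&0\end{smallmatrix}\right)$.
Since $|\tr(A^*X)|\leqslant\|A\|_1\|X\|$, we have
\[
w(T_\cA)\leqslant\EE\Bigl\|\sum_jg_jB_j\Bigr\|
=\EE\Bigl\|\sum_jg_jH_j\Bigr\| .
\]
Now $\sum_jH_j^2=2\rho_1(\cA)\oplus2\rho_2(\cA)$, so
$\sigma^2=2\lambda(\cA)$ in (P4). Moreover,
$\tr(H_jH_l)=2\Re\tr(B_j^*B_l)=2\delta_{jl}$, so $v^2\leqslant2$ by
Bessel's inequality. The lemma follows from (P4) and the inequality
$2\sigma^{1/2}(\log2d)^{3/4}\leqslant\sigma+(\log2d)^{3/2}$.
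\end{proof}

All of our random choices will be made by means of the next lemma. For
the rest of the paper we fix
\[
\delta=\frac1{1600}.
\]

\begin{lemma}\label{lem.random}
There is an absolute constant $\varepsilon>0$ with the following
property. Suppose that $w(T_\cA)\leqslant\varepsilon\sqrt d$ and
$n\geqslant d/3$. Let $E$ be a real Euclidean space, and let
\[
\varphi\colon\Mat_d\to E,\qquad F\colon\Un(n)\to E
\]
be $2$-Lipschitz maps for the Hilbert--Schmidt distance, with
$\varphi(0)=0$. If $W$ is Haar distributed on $\Un(n)$, then with
probability at least $2/3$,
\[
\bigl|\langle\varphi(A),\,F(W)-\EE F(W)\rangle\bigr|\leqslant\delta
\qquad\text{for all }A\in T_\cA .
\]
\end{lemma}

\begin{proof}
For $x\in\varphi(T_\cA)$ set $X_x=\langle x,F(W)-\EE F(W)\rangle$. The
function $W\mapsto\langle x-y,F(W)\rangle$ is $2|x-y|$-Lipschitz. By
(P3), the processes $X$ and $-X$ satisfy the hypothesis of (P2), with
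$L$ equal to an absolute constant times $n^{-1/2}$. Since
$0\in\varphi(T_\cA)$ and $X_0=0$, we have
$\sup|X_x|\leqslant\sup X_x+\sup(-X_x)$. By (P1),
$w(\varphi(T_\cA))\leqslant2w(T_\cA)$. Therefore
\[
\EE\sup_x|X_x|\leqslant C_2\,\frac{w(T_\cA)}{\sqrt d}
\leqslant C_2\varepsilon
\]
for an absolute constant $C_2$. Take $\varepsilon=\delta/(3C_2)$ and
apply Markov's inequality.
\end{proof}

\section{Proof of the first part of Theorem~\ref{thm.subspace}}
\label{sec.a}

We need an elementary count of positive sums, of the kind studied by
N.~Manickam and D.~Mikl\'os~\cite{mm}.

\begin{lemma}\label{lem.count}
Let $h_1,\dots,h_d$ be real numbers with positive sum. Then
$h_s+h_t>0$ for at least $2d-2$ ordered pairs
$(s,t)\in\{1,\dots,d\}^2$.
\end{lemma}

\begin{proof}
We may assume that $h_1\geqslant\dots\geqslant h_d$. Since
$\sum_i(h_i+h_{d+1-i})>0$, there are $i\leqslant j$ with $i+j=d+1$ and
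$h_i+h_j>0$. Then $h_s+h_t>0$ whenever $s\leqslant i$ and
$t\leqslant j$, and also whenever $s\leqslant j$ and $t\leqslant i$.
The number of these pairs is
\[
2ij-i^2=i(2d+2-3i).
\]
This is a concave function of $i$ on the interval $[1,(d+1)/2]$. Its
values at the endpoints are $2d-1$ and
$(d+1)^2/4=2d-2+(d-3)^2/4$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm.subspace}(a)]
Let $\cA\subset\Mat_d$ have dimension $k\leqslant d-1$, and let $\pi$
be the projection of $\Mat_d$ onto $\cA$. Choose $U\in\Un(d)$
minimizing $\|\pi(U)\|_2$. Suppose, for a contradiction, that
$A=\pi(U)$ is nonzero. For every Hermitian $K$,
\begin{align*}
\|\pi(Ue^{itK})\|_2^2=\|A\|_2^2&+2t\,\Re\tr(iA^*UK)\\
&+t^2\bigl(\|\pi(iUK)\|_2^2-\Re\tr(A^*UK^2)\bigr)+O(t^3).
\end{align*}
The coefficient of $t$ vanishes for all $K$. This has two consequences.
First, $H=A^*U$ is Hermitian. Second, the real linear map
$K\mapsto\pi(iUK)$ takes values in the real orthogonal complement of
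$A$ in $\cA$, so its rank is at most $2k-1\leqslant2d-3$.

The coefficient of $t^2$ is nonnegative, that is,
\begin{equation}\label{e.second}
\tr(HK^2)\leqslant\|\pi(iUK)\|_2^2 .
\end{equation}
Let $h_1,\dots,h_d$ be the eigenvalues of $H$. Their sum is
$\tr(A^*U)=\|A\|_2^2>0$. In an orthonormal eigenbasis of $H$,
\[
\tr(HK^2)=\frac12\sum_{s,t}(h_s+h_t)\,|K_{st}|^2 .
\]
This form is positive definite on the space of Hermitian matrices
supported on the pairs $(s,t)$ with $h_s+h_t>0$. By
Lemma~\ref{lem.count}, that space has real dimension at least $2d-2$.
It therefore contains some $K\neq0$ with $\pi(iUK)=0$, contrary
to~\eqref{e.second}.
\end{proof}

\section{Conclusion of the proof of Theorem~\ref{thm.subspace}}
\label{sec.b}

For a complex subspace $\cA\subset\Mat_d$ and $U\in\Un(d)$, define the
\emph{residual}
\[
r(U)=\max_{A\in T_\cA}\,|\Re\tr(A^*U)| .
\]
Since $\cA$ is closed under multiplication by $i$, we have $r(U)=0$ if
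and only if $U\in\cA^\perp$. We call $U$ a \emph{starting point} for
$\cA$ if
\begin{equation}\label{e.start}
r(U)\leqslant\frac1{800}\qquad\text{and}\qquad
\|\Im(U^*A)\|_1\geqslant\frac1{10}\|A\|_1\quad\text{for all }A\in\cA .
\end{equation}

\begin{proposition}\label{prop.start}
If $d\geqslant2$ and $w(T_\cA)\leqslant\varepsilon\sqrt d$, with
$\varepsilon$ as in Lemma~\ref{lem.random}, then $\cA$ has a starting
point.
\end{proposition}

\begin{proof}
Put $p=\lfloor d/2\rfloor$ and $q=d-p$, so that $p\geqslant d/3$ and
$q\geqslant d/2$. By homogeneity it suffices to consider $A\in\cA$ with
$\|A\|_1=1$. Each inequality below is asserted for all such $A$
simultaneously. The Lipschitz bounds for the maps $\varphi$ that
involve an absolute value follow from Lemma~\ref{lem.abs}(a).

\smallskip
\noindent{\bf Step 1: halving the columns.}
Apply Lemma~\ref{lem.random} with $n=d$, $\varphi(A)=|A|$ and
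$F(W)=WP_0W^*$, where $P_0$ is a fixed projection of rank $q$. The map
$F$ is $2$-Lipschitz and $\EE F(W)=(q/d)I$. By
Lemma~\ref{lem.abs}(b), we obtain a projection $P$ of rank $q$ such
that
\[
\|AP\|_1\geqslant\tr(|A|P)\geqslant\tfrac12-\delta .
\]

\smallskip
\noindent{\bf Step 2: halving the rows.}
With $P$ fixed, repeat Step 1 with $\varphi(A)=|PA^*|$ and with rank
$p$ in place of $q$. We obtain a projection $Q$ of rank $p$ such that
\[
\|QAP\|_1=\|PA^*Q\|_1\geqslant\tr(|PA^*|\,Q)
\geqslant\tfrac13\|AP\|_1-\delta\geqslant\tfrac16-\tfrac43\delta .
\]

We are free to replace $\cA$ by $W_1\cA W_2$ for unitaries $W_1$ and
$W_2$. This does not change $w(T_\cA)$, and $U$ is a starting point for
$\cA$ if and only if $W_1UW_2$ is one for $W_1\cA W_2$. We may thus
assume that $Q$ projects onto the first $p$ coordinates and $P$ onto
the last $q$ coordinates. Writing matrices in blocks for the
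decomposition $\CC^d=\CC^p\oplus\CC^q$, we now have
\begin{equation}\label{e.corner}
A=\begin{pmatrix}A_{11}&A_{12}\\A_{21}&A_{22}\end{pmatrix},\qquad
\|A_{12}\|_1\geqslant\tfrac16-\tfrac43\delta .
\end{equation}
The starting point will have the form $U=U_1\oplus U_2$.

\smallskip
\noindent{\bf Step 3: the choice of $U_1$.}
Apply Lemma~\ref{lem.random} with $n=p$, $\varphi(A)=A_{11}$ and
$F(W)=W$. Since $\EE W=0$, there is $U_1\in\Un(p)$ such that
\begin{equation}\label{e.u1}
|\Re\tr(A_{11}^*U_1)|\leqslant\delta .
\end{equation}

\smallskip
\noindent{\bf Step 4: the choice of $U_2$.}
With $U_1$ fixed, consider the $p\times2q$ matrix
\[
Z(A)=\begin{pmatrix}U_1^*A_{12}&\ -A_{21}^*\end{pmatrix}.
\]
The map $Z$ is real linear, and $\|Z(A)\|_2\leqslant\|A\|_2$. For
$W\in\Un(q)$ define an isometry $J(W)$ and a projection $\Pi(W)$ by
\[
J(W)=\frac1{\sqrt2}\begin{pmatrix}I\\W\end{pmatrix},\qquad
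\Pi(W)=J(W)J(W)^*=\frac12\begin{pmatrix}I&W^*\\W&I\end{pmatrix}.
\]
The map $\Pi$ is $1$-Lipschitz and $\EE\,\Pi(W)=I/2$. Apply
Lemma~\ref{lem.random} twice with $n=q$: once with $\varphi(A)=A_{22}$
and $F(W)=W$, and once with $\varphi(A)=|Z(A)|$ and $F=\Pi$. Each
conclusion holds with probability at least $2/3$, so some
$U_2\in\Un(q)$ satisfies both:
\begin{equation}\label{e.u2}
|\Re\tr(A_{22}^*U_2)|\leqslant\delta,\qquad
\tr\bigl(|Z(A)|\,\Pi(U_2)\bigr)\geqslant\tfrac12\|Z(A)\|_1-\delta .
\end{equation}

\smallskip
It remains to check~\eqref{e.start} for $U=U_1\oplus U_2$.
By~\eqref{e.u1} and~\eqref{e.u2}, $r(U)\leqslant2\delta=1/800$. The
upper right block of the Hermitian matrix $\Im(U^*A)$ is
\[
\frac1{2i}\bigl(U_1^*A_{12}-A_{21}^*U_2\bigr)
=\frac{\sqrt2}{2i}\,Z(A)J(U_2).
\]
Note that $\|Z(A)J(U_2)\|_1=\|Z(A)\Pi(U_2)\|_1$ and
$\|Z(A)\|_1\geqslant\|A_{12}\|_1$. Parts (c) and (b) of
Lemma~\ref{lem.abs}, together with \eqref{e.u2} and~\eqref{e.corner},
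now give
\begin{align*}
\|\Im(U^*A)\|_1&\geqslant\sqrt2\,\|Z(A)\Pi(U_2)\|_1
\geqslant\sqrt2\,\bigl(\tfrac12\|A_{12}\|_1-\delta\bigr)\\
&\geqslant\sqrt2\,\bigl(\tfrac1{12}-\tfrac53\delta\bigr)
=\tfrac{79\sqrt2}{960}>\tfrac1{10}. \qedhere
\end{align*}
\end{proof}

Next we turn a starting point into an exact solution.

\begin{proposition}\label{prop.newton}
If $\cA$ has a starting point $U$, then $\cA^\perp$ contains a unitary.
\end{proposition}

\begin{proof}
We first describe one correction step. Let $V\in\Un(d)$ satisfy
$\|V-U\|\leqslant1/20$. For $A\in\cA$,
\[
\|\Im(V^*A)\|_1\geqslant\|\Im(U^*A)\|_1-\|V-U\|\,\|A\|_1
\geqslant\tfrac1{20}\|A\|_1 .
\]
In particular, the real linear map $A\mapsto\Im(V^*A)$ is injective on
$\cA$. Hence
\[
\Im(V^*A)\longmapsto-\Re\tr(A^*V)
\]
is a well defined real linear functional on a space of Hermitian
matrices. Its norm with respect to $\|\cdot\|_1$ is at most $20\,r(V)$.
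By the Hahn--Banach theorem it extends, with the same norm, to all
Hermitian matrices. The dual of the trace norm is the operator norm, so
there is a Hermitian $K$ with
\[
\|K\|\leqslant20\,r(V),\qquad
\tr\bigl(K\,\Im(V^*A)\bigr)=-\Re\tr(A^*V)\quad(A\in\cA).
\]
Since $\Re\tr(iA^*VK)=\tr\bigl(K\,\Im(V^*A)\bigr)$, the last equation
says that
\[
\Re\tr\bigl(A^*V(I+iK)\bigr)=0\qquad(A\in\cA).
\]
Put $V'=Ve^{iK}$. For real $x$ we have $|e^{ix}-1|\leqslant|x|$ and
$|e^{ix}-1-ix|\leqslant x^2/2$. Therefore
\begin{equation}\label{e.step}
\|V'-V\|\leqslant20\,r(V),\qquad
r(V')\leqslant\|e^{iK}-I-iK\|\leqslant200\,r(V)^2 .
\end{equation}

Now set $V_0=U$ and $V_{j+1}=V_j'$. We claim that every $V_j$ is
defined and that $r(V_j)\leqslant4^{-j}/800$. Suppose that this holds
up to the index $j$. By~\eqref{e.step},
\[
\|V_j-U\|\leqslant\frac{20}{800}\sum_{l\geqslant0}4^{-l}
=\frac1{30}<\frac1{20}.
\]
So $V_{j+1}$ is defined, and
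$r(V_{j+1})\leqslant200\,r(V_j)^2\leqslant r(V_j)/4$. This proves the
claim. By~\eqref{e.step} the sequence $(V_j)$ converges, and its limit
is a unitary with residual zero.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm.subspace}(b)]
Let $C_1$ and $\varepsilon$ be the constants of Lemmas~\ref{lem.width}
and~\ref{lem.random}. Choose $d_0\geqslant2$ such that
$C_1(\log2d)^{3/2}\leqslant\varepsilon\sqrt d/2$ for all
$d\geqslant d_0$, and put
\[
c=\min\Bigl(\frac{\varepsilon^2}{4C_1^2},\ \frac1{d_0}\Bigr).
\]
Let $\cA\subset\Mat_d$ satisfy $\lambda(\cA)\leqslant cd$.

If $d\geqslant d_0$, then $w(T_\cA)\leqslant\varepsilon\sqrt d$ by
Lemma~\ref{lem.width}. Propositions~\ref{prop.start}
and~\ref{prop.newton} give a unitary in $\cA^\perp$.

If $d<d_0$, then $\dim\cA=\tr\rho_1(\cA)\leqslant cd^2<d$, and part (a)
applies.
\end{proof}

\section{Proof of Theorem~\ref{thm.main}}\label{sec.main}

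Let $c$ be the constant of Theorem~\ref{thm.subspace}. Write the given
states as $U_1/\sqrt a,\dots,U_k/\sqrt a$, and let $\cA$ be their span.
Each $U_iU_i^*$ is the identity, and each $U_i^*U_i$ is a projection.
Since the states form an orthonormal basis of $\cA$,
\[
\rho_1(\cA)=\frac ka\,I,\qquad
\rho_2(\cA)=\frac1a\sum_{i=1}^kU_i^*U_i\leqslant\frac ka\,I .
\]
Thus $\lambda(\cA)=k/a\leqslant cb$. By Theorem~\ref{thm.subspace}(b),
$\cA^\perp$ contains a maximally entangled state. \qed

\section{Examples}\label{sec.examples}

In this section $c$ is the constant of Theorem~\ref{thm.subspace}.
Bravyi and Smolin~\cite{bs} used UMEBs to produce unital channels that
are not mixtures of unitary channels. Their channels have no unitary at
all in the span of the Kraus operators. The first corollary limits when
this can happen. We normalize the Choi matrix of a channel on $\Mat_d$
to have trace $d$, so that its largest eigenvalue is at least $1/d$.

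\begin{corollary}\label{cor.channel}
Let $\Phi$ be a unital quantum channel on $\Mat_d$ whose Choi matrix
has norm at most $1/((1-c)d)$. Then the span of the Kraus operators of
$\Phi$ contains a unitary.
\end{corollary}

\begin{proof}
Choose nonzero, pairwise orthogonal Kraus operators $K_j$, and let
$\mathcal K$ be their span. The numbers $\|K_j\|_2^2$ are the nonzero
eigenvalues of the Choi matrix, and
$\sum_jK_jK_j^*=\sum_jK_j^*K_j=I$. Hence
$\rho_s(\mathcal K)\geqslant(1-c)d\,I$ for $s=1,2$. Since
\[
\rho_s(\mathcal K)+\rho_s(\mathcal K^\perp)=\rho_s(\Mat_d)=d\,I,
\]
we get $\lambda(\mathcal K^\perp)\leqslant cd$. Now apply
Theorem~\ref{thm.subspace}(b).
\end{proof}

\begin{corollary}\label{cor.mub}
Given $m$ mutually unbiased bases of $\CC^d$, where
$1\leqslant m\leqslant cd$, there is a unitary whose matrix has zero
diagonal in each of them.
\end{corollary}

\begin{proof}
Let $D_j$ be a unitary that is diagonal in the $j$th basis and has the
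$d$th roots of unity as its eigenvalues. By unbiasedness, $I$ and the
powers $D_j^s$, for $1\leqslant j\leqslant m$ and $1\leqslant s<d$, are
pairwise orthogonal. Their number is at most $md\leqslant cd^2$, and
their span contains every matrix that is diagonal in one of the bases.
By Theorem~\ref{thm.main}, some unitary is orthogonal to all of them.
\end{proof}

\begin{remark}\label{rem.constant}
The constant in Theorem~\ref{thm.subspace}(b) cannot exceed $1/2$.
Indeed, let $d$ be odd and let $\cA\subset\Mat_d$ be the space of
symmetric matrices. Both marginals of $\cA$ equal $\frac{d+1}2I$. On
the other hand, $\cA^\perp$ consists of skew-symmetric matrices of odd
size, all of which are singular. Our proof gives a much smaller value
of $c$. We do not know whether every constant below $1/2$ is
admissible for large $d$.
\end{remark}

\begin{thebibliography}{99}

\bibitem{al} N.~Alon and L.~Lov\'asz, \emph{Unextendible product
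bases}, J. Combin. Theory Ser. A \textbf{95} (2001), 169--179.

\bibitem{ay} H.~Araki and S.~Yamagami, \emph{An inequality for
Hilbert--Schmidt norm}, Comm. Math. Phys. \textbf{81} (1981), 89--96.

\bibitem{bbvh} A.~S.~Bandeira, M.~T.~Boedihardjo and R.~van~Handel,
\emph{Matrix concentration inequalities and free probability}, Invent.
Math. \textbf{234} (2023), 419--487.

\bibitem{upb} C.~H.~Bennett, D.~P.~DiVincenzo, T.~Mor, P.~W.~Shor,
J.~A.~Smolin and B.~M.~Terhal, \emph{Unextendible product bases and
bound entanglement}, Phys. Rev. Lett. \textbf{82} (1999), 5385--5388.

\bibitem{bs} S.~Bravyi and J.~A.~Smolin, \emph{Unextendible maximally
entangled bases}, Phys. Rev. A \textbf{84} (2011), 042306.

\bibitem{bm} S.~Burer and R.~D.~C.~Monteiro, \emph{Local minima and
convergence in low-rank semidefinite programming}, Math. Program.
\textbf{103} (2005), 427--444.

\bibitem{cf} B.~Chen and S.-M.~Fei, \emph{Unextendible maximally
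entangled bases and mutually unbiased bases}, Phys. Rev. A \textbf{88}
(2013), 034301.

\bibitem{cj} J.~Chen and N.~Johnston, \emph{The minimum size of
unextendible product bases in the bipartite case (and some multipartite
cases)}, Comm. Math. Phys. \textbf{333} (2015), 351--365.

\bibitem{dieudonne} J.~Dieudonn\'e, \emph{Sur une g\'en\'eralisation du
groupe orthogonal \`a quatre variables}, Arch. Math. \textbf{1} (1949),
282--287.

\bibitem{flanders} H.~Flanders, \emph{On spaces of linear
transformations with bounded rank}, J. London Math. Soc. \textbf{37}
(1962), 10--16.

\bibitem{graves} L.~M.~Graves, \emph{Some mapping theorems}, Duke Math.
J. \textbf{17} (1950), 111--114.

\bibitem{mm} N.~Manickam and D.~Mikl\'os, \emph{On the number of
non-negative partial sums of a non-negative sum}, in: Combinatorics
(Eger, 1987), Colloq. Math. Soc. J\'anos Bolyai \textbf{52},
North-Holland, 1988, 385--392.

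\bibitem{meckes} E.~S.~Meckes and M.~W.~Meckes, \emph{Spectral measures
of powers of random matrices}, Electron. Commun. Probab. \textbf{18}
(2013), no.~78.

\bibitem{sbz} A.~Sawicki, A.~Bor\'owka and K.~\.Zyczkowski,
\emph{Maximally entangled states are non-displaceable in prime-power
local dimensions}, arXiv:2612.09574.

\bibitem{talagrand-l1} M.~Talagrand, \emph{Embedding subspaces of $L_1$
into $\ell_1^N$}, Proc. Amer. Math. Soc. \textbf{108} (1990), 363--369.

\bibitem{vershynin} R.~Vershynin, \emph{High-Dimensional Probability},
first edition, Cambridge University Press, 2018.

\bibitem{wlf} Y.-L.~Wang, M.-S.~Li and S.-M.~Fei, \emph{Unextendible
maximally entangled bases in $\CC^d\otimes\CC^d$}, Phys. Rev. A
\textbf{90} (2014), 034301.

\bibitem{werner} R.~F.~Werner, \emph{All teleportation and dense coding
schemes}, J. Phys. A \textbf{34} (2001), 7081--7094.

\end{thebibliography}

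\end{document}
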